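\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Oc}{\mathbb O}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
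\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Non-linear and global representations of Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madariaga and P\'erez-Izquierdo showed that, in characteristic zero, the relative modules of a formal Moufang loop and those of its Malcev algebra form equivalent categories. We extend this theorem from modules to split extensions by arbitrary loops, and from formal loops to all connected analytic Moufang loops, where we find the exact obstruction to integration. Over an arbitrary field the equivalence holds with a Hopf algebra in place of the Malcev algebra. We compute this Hopf algebra for the unit octonions in every positive characteristic, and in characteristic $p>3$ we determine when the Malcev algebra suffices. Without a splitting, in characteristic zero and finite dimension, all embeddings of a formal Moufang loop as Moufang elements have a linear normal form exactly when its Malcev algebra is semisimple.
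\end{abstract}

\maketitle

\section{Introduction}

\emph{Unless otherwise stated, the base field $k$ has arbitrary characteristic.}

\medskip

Representations of a Lie algebra integrate to its formal group, to its simply connected Lie group and, under a condition on the fundamental group, to the other connected groups with that algebra. The same is true of actions on other groups, which describe semidirect products. For Moufang loops the tangent structure is a Malcev algebra \cite{Malcev}, and every finite-dimensional real Malcev algebra comes from a global loop \cite{Kerdman}. However, there are few modules inside the variety of Moufang loops beyond those coming from groups.

Madariaga and P\'erez-Izquierdo \cite{MP} found a richer theory. An element $a$ of a loop is a \emph{Moufang element} if
\begin{equation}\label{eq:moufang}
a(x(ay))=((ax)a)y\quad\text{and}\quad((xa)y)a=x(a(ya))
\end{equation}
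for all $x,y$. A \emph{relative module} of a Moufang loop $Q$ is an abelian group $E\to Q$ in the category of loops over $Q$ whose zero section consists of Moufang elements. A \emph{relative representation} of a Malcev algebra $\m$ is a linear map $l\colon\m\to\Endo(V)$ such that
\begin{equation}\label{eq:relative}
[[l_a,l_b],l_c]=-[l_{[a,b]},l_c]+l_{[[a,b],c]+[[a,c],b]+[a,[b,c]]}.
\end{equation}
The main theorem of \cite{MP} states that, for a formal Moufang loop in characteristic zero, these two notions give equivalent categories, both being the category of modules of a Lie algebra $\Lie(\m)_+$. Thus the extension is abelian and split, the characteristic is zero and the loop is formal. Our purpose is to remove these restrictions.

We call a split extension of $Q$ by an arbitrary loop $N$ a \emph{relative extension} if the copy of $Q$ consists of Moufang elements. We prove that all of them are given on $N\times Q$ by
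\begin{displaymath}
(x,a)(y,b)=\bigl(r(a,b)x\circ_{a^2b}s(a,b)y,\ ab\bigr).
\end{displaymath}
Here $r(a,b)$ and $s(a,b)$ belong to a group $H$ that depends only on $Q$, the action of $H$ on the pointed set $N$ is arbitrary, and $(\circ_c)_{c\in Q}$ is any equivariant family of loop structures (Theorem~\ref{thm:classification}). This holds for abstract loops and for formal loops over every field. For formal loops in characteristic $\neq3$ the family reduces to a single product, on which a subgroup $K$ of $H$ acts by automorphisms (Theorem~\ref{thm:formal}).

In characteristic zero it follows that relative extensions with kernel $N$ correspond to solutions of \eqref{eq:relative} in vector fields on $N$ that vanish at the unit and for which $l_{[a,b]}+[l_a,l_b]$ is always a derivation. The theorem of \cite{MP} is the abelian case. In characteristic $p>3$ the restricted version of this statement holds if and only if the bialgebra of the loop is generated by its primitive elements (Theorem~\ref{thm:malcev}). For the formal loop of unit octonions, $H$ and $K$ are the formal groups of $\Spin_7$ and $G_2$ in every positive characteristic, including $2$ and $3$ (Theorem~\ref{thm:octonions}).

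The correspondence is also global (Theorem~\ref{thm:global}). In particular, a finite-dimensional relative representation of $\m$ integrates to a connected analytic Moufang loop with tangent algebra $\m$ if and only if $e^{l_u}=\Id$ whenever $\exp u=e$. Lastly, we drop the splitting. In characteristic zero and for semisimple $\m$ we construct all finite-dimensional formal loops that contain the loop of $\m$ as Moufang elements, from a relative representation and a sequence of invariant tensors. We show that this normal form fails for every other finite-dimensional $\m$ (Theorem~\ref{thm:semisimple}); for those algebras we do not classify the non-split embeddings.

Our main tool is the triality of Glauberman and Doro \cite{Glauberman,Doro}, as developed in \cite{GZ06} and carried over to Hopf algebras in \cite{BMP}. The displayed product generalizes Smith's formula for modules \cite{Smith}. Its abelian case for abstract loops is in \cite{MP}. For a finite cyclic group $Q$ of order prime to $3$ inside a Moufang loop it is a formula of Gagola \cite{Gagola}, studied further in \cite{GR,Drapal}. Grishkov and Zavarnitsine \cite{GZ16} gave a general multiplication formula for a factorized Moufang loop, expressed in a group with triality of the whole loop. Ordinary Malcev modules were integrated to simply connected loops by Loginov \cite{Loginov}. In that case the split null extension is a Malcev algebra, which is not so for relative representations in general.

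Section~\ref{sec:loops} contains the classification of relative extensions. We apply it to formal loops in Section~\ref{sec:formal} and differentiate it in Section~\ref{sec:malcev}. Section~\ref{sec:global} deals with analytic loops, and Section~\ref{sec:embeddings} with embeddings that need not split.

\section{Extensions of Moufang loops}\label{sec:loops}

Let $\cC$ be the category of sets, the category of smooth manifolds, or the category $\Coalg$ of pointed irreducible cocommutative coalgebras over $k$, in which the product is the tensor product. Loops, groups and actions are taken in $\cC$, so the divisions of a loop are morphisms. In this section letters stand for points with values in an arbitrary test object $C$, that is, for elements of $X(C)=\Hom(C,X)$. By Yoneda's lemma, formulas in such points define morphisms. The kernels and fixed subgroups used below exist in all three categories. For manifolds they are fibers of submersions and closed subgroups. In $\Coalg$ the equalizer of two morphisms is the largest subcoalgebra on which they agree.

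We fix a Moufang loop $Q$ in $\cC$ with unit $e$.

\begin{definition}
A \emph{relative extension} of $Q$ is a loop $E$ with homomorphisms $\pi\colon E\to Q$ and $\iota\colon Q\to E$ such that $\pi\iota=\Id$ and every $\iota(a)$ is a Moufang element. Morphisms are the homomorphisms that commute with $\pi$ and $\iota$.
\end{definition}

Relative modules are the abelian groups in this category. We usually omit $\iota$ from the notation.

\subsection{The Doro group}
Let $\alpha,\beta$ be two transpositions in $S_3$ and let $\sigma=\alpha\beta\alpha=\beta\alpha\beta$. We write Doro's relations as $\mu_e=\lambda_e=\rho_e=1$ together with
\begin{equation}\label{eq:doro}
\begin{aligned}
\mu_{ab}&=\lambda_a\mu_b\rho_a,&\quad\lambda_{ab}&=\mu_a\lambda_b\rho_a^{-1},&\quad\rho_{ab}&=\lambda_a^{-1}\rho_b\mu_a,\\
\mu_{ba}&=\rho_a\mu_b\lambda_a,&\lambda_{ba}&=\rho_a^{-1}\lambda_b\mu_a,&\rho_{ba}&=\mu_a\rho_b\lambda_a^{-1}.
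\end{aligned}
\end{equation}
They imply $\mu_a=\lambda_a\rho_a=\rho_a\lambda_a$, $\rho_{aba}=\rho_a\rho_b\rho_a$, and $\lambda_{a^n}=\lambda_a^n$, $\rho_{a^n}=\rho_a^n$ for $n\in\mathbb Z$. They are invariant under the substitutions
\begin{equation}\label{eq:triality}
\alpha\colon(\mu_a,\lambda_a,\rho_a)\mapsto(\lambda_a,\mu_a,\rho_a^{-1}),\qquad
\beta\colon(\mu_a,\lambda_a,\rho_a)\mapsto(\rho_a,\lambda_a^{-1},\mu_a).
\end{equation}
Note that $\sigma$ sends $(\mu_a,\lambda_a,\rho_a)$ to $(\mu_a^{-1},\rho_a^{-1},\lambda_a^{-1})$.

\begin{definition}
A \emph{Doro group} of $Q$ is a group $G$ in $\cC$, with an action of $S_3$ by automorphisms and morphisms $\mu,\lambda,\rho\colon Q\to G$, such that:
\begin{itemize}
\item[(D1)] Doro's relations and \eqref{eq:triality} hold;
\item[(D2)] any three families $Q\times X\to X$ of invertible operators that satisfy Doro's relations come from an action of $G$ on $X$;
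\item[(D3)] two morphisms $G\times X\to Y$ are equal if they agree whenever the first argument is a word in $\lambda$'s and $\rho$'s.
\end{itemize}
\end{definition}

For sets, the group presented by Doro's relations has these properties. Existence in the other two categories is discussed in Sections~\ref{sec:formal} and~\ref{sec:global}. For now we assume that $G$ is given. The next two lemmas are versions of standard facts on triality; compare \cite{GZ06,GZ16,BMP}.

\begin{lem}\label{lem:action}
Let $E$ be a loop and let $\iota\colon Q\to E$ be a morphism with $\iota(e)=e$.
\begin{enumerate}
\item If $\iota$ is a homomorphism whose values are Moufang elements, then $G$ acts on $E$ by $\lambda_au=au$ and $\rho_au=ua$, and
\begin{equation}\label{eq:equivariant}
g(uv)=\alpha(g)u\cdot\beta(g)v.
\end{equation}
In particular, $G$ acts on $Q$.
\item If $G$ acts on $E$, \eqref{eq:equivariant} holds and $\iota$ is equivariant, then $\iota$ and the action are as in \textup{(1)}.
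\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L_a,R_a$ be the multiplication operators on $E$. Taking $y=e$ in \eqref{eq:moufang} shows that they commute; put $M_a=L_aR_a$. By \eqref{eq:moufang}, the triples
\begin{equation}\label{eq:triples}
\hat L_a=(L_a,M_a,L_a^{-1}),\quad\hat R_a=(R_a,R_a^{-1},M_a),\quad\hat M_a=\hat L_a\hat R_a=(M_a,L_a,R_a)
\end{equation}
are autotopisms, i.e., they satisfy $f_1(uv)=f_2(u)f_3(v)$. An autotopism is determined by one of $f_2,f_3$ and a single value of the other. Read as operator identities, \eqref{eq:moufang} gives $R_{ab}=L_a^{-1}R_bM_a$ and $L_{ba}=R_a^{-1}L_bM_a$. Thus $\hat M_{ab}$ and $\hat L_a\hat M_b\hat R_a$ have the same third component, and their second components send $a$ to $aba$. Likewise $\hat M_{ba}$ and $\hat R_a\hat M_b\hat L_a$ have the same second component, and their third components send $a$ to $aba$. The components of the two resulting equalities are the six relations \eqref{eq:doro}. Now (D2) gives the action and (D3) gives \eqref{eq:equivariant}.

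(2) Take $g=\mu_a$ in \eqref{eq:equivariant}, and $u=e$ or $v=e$. We get $\lambda_a\rho_av=\iota(a)\cdot\rho_av$ and $\rho_a\lambda_au=\lambda_au\cdot\iota(a)$, so $\lambda_a$ and $\rho_a$ are the multiplications by $\iota(a)$. Hence $\iota(ab)=\lambda_a\iota(b)=\iota(a)\iota(b)$, and \eqref{eq:equivariant} for $g=\lambda_a,\rho_a$ is \eqref{eq:moufang}.
\end{proof}

We put
\begin{displaymath}
H:=G^\sigma,\qquad K:=G^{S_3},\qquad T_a:=\rho_a^{-1}\lambda_a\in H,
\end{displaymath}
and define a second action of $H$ on $Q$ by $h*c:=\alpha(h)c$.

\begin{lem}\label{lem:stabilizers}
For $g\in G$, $h\in H$ and $a,c\in Q$ we have
\begin{gather}
\mu_{gc}=g\mu_c\sigma(g)^{-1},\label{eq:key}\\
\beta\alpha(h)=\alpha(h),\qquad\alpha(h)\rho_c=\rho_{h*c}h,\label{eq:twist}\\
h*c=(hc)(h*e),\qquad(hT_a)*e=(ha)^3(h*e).\label{eq:cubes}
\end{gather}
The stabilizer of $e$ in $G$ is $H$, and its stabilizer in $H$ for the action $*$ is $K$.
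\end{lem}

\begin{proof}
For $g=\lambda_a,\rho_a$, equation \eqref{eq:key} is part of \eqref{eq:doro}, and (D3) gives the general case. Thus $\sigma(g)=g$ if and only if $\mu_{ge}=1$. This is equivalent to $\lambda_{ge}=1$ and so to $ge=e$. Consequently $h*e=e$ if and only if $h$ is also fixed by $\alpha\sigma\alpha=\beta$.

The first equation in \eqref{eq:twist} follows from $\beta\alpha=\alpha\sigma$. For the second, apply $\beta$ to \eqref{eq:key} with $g=\alpha(h)$ and use $\beta\sigma\alpha=\sigma$. The first equation in \eqref{eq:cubes} is \eqref{eq:equivariant} for $g=\alpha(h)$ and $(u,v)=(c,e)$. The last one follows from it, since $T_a*e=\rho_a\mu_ae=a^3$ and $h(a^3)=h\mu_aa=\mu_{ha}ha=(ha)^3$.
\end{proof}

Conversely, \eqref{eq:key} implies all of Doro's relations. We will use this to identify $G$.

\begin{lem}\label{lem:recognition}
Let $G'$ be a group in $\cC$ with an action of $S_3$ by automorphisms. Suppose that $G'$ acts on $Q$ and that $g\mapsto ge$ is surjective on underlying sets. Let $\mu'\colon Q\to G'$ be a morphism with $\mu'_{ge}=g\sigma(g)^{-1}$. If $\lambda'_a:=\alpha(\mu'_a)$ and $\rho'_a:=\beta(\mu'_a)$ act on $Q$ as $L_a$ and $R_a$, then $\mu',\lambda',\rho'$ satisfy \textup{(D1)}.
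\end{lem}

\begin{proof}
By surjectivity, $\mu'_{gc}=g\mu'_c\sigma(g)^{-1}$ and $\sigma(\mu'_c)=(\mu'_c)^{-1}$. The latter equation gives \eqref{eq:triality}, because $\alpha\beta=\beta\sigma$ and $\beta\alpha=\alpha\sigma$. The former, with $g=\lambda'_a,\rho'_a$, gives the first column of \eqref{eq:doro}. The other columns are its images under $\alpha$ and $\beta$.
\end{proof}

\subsection{Classification of relative extensions}

\begin{definition}
An \emph{$H$-family} is an object $N$ with a point $e$, an action of $H$ that fixes $e$, and loop structures $\circ_c$ $(c\in Q)$ with unit $e$ such that
\begin{equation}\label{eq:family}
h(x\circ_cy)=hx\circ_{h*c}hy.
\end{equation}
The product and the divisions are required to be morphisms $Q\times N\times N\to N$. An \emph{$(H,K)$-loop} is a loop with an action of $H$ that fixes the unit and restricts to an action of $K$ by automorphisms. In both cases morphisms preserve all the structure.
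\end{definition}

The elements $r(a,b):=\rho_{ab}^{-1}\rho_b\rho_a$ and $s(a,b):=\rho_{ab}^{-1}\lambda_a\rho_b$ fix $e$, so they lie in $H$.

\begin{thrm}\label{thm:classification}
The category of relative extensions of $Q$ is equivalent to the category of $H$-families. The family of $E$ is $N=\ker\pi$ with $x\circ_cy=(x(yc))/c$. The extension of $N$ is $N\times Q$ with
\begin{equation}\label{eq:product}
(x,a)(y,b)=\bigl(r(a,b)x\circ_{a^2b}s(a,b)y,\ ab\bigr).
\end{equation}
\end{thrm}

\begin{proof}
Let $E$ be a relative extension. By (D3), $\pi$ and $\iota$ are equivariant, so $H$ acts on $N$ and fixes $e$. The morphism $N\times Q\to E$, $(x,a)\mapsto xa$, has inverse $u\mapsto(u/\pi(u),\pi(u))$. In these coordinates
\begin{equation}\label{eq:induced}
g(x,a)=(\rho_{ga}^{-1}g\rho_ax,\ ga).
\end{equation}
In particular $\alpha(h)(y,c)=(hy,h*c)$ by \eqref{eq:twist}. Each $\circ_c$ is a loop structure with unit $e$, and the restriction of the product to $N\times E$ is
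\begin{displaymath}
x\bullet(y,c):=(x\circ_cy,c).
\end{displaymath}
Condition \eqref{eq:family} is equivalent to
\begin{equation}\label{eq:partial}
\alpha(h)(x\bullet v)=hx\bullet\alpha(h)v,
\end{equation}
which is \eqref{eq:equivariant} for $g=\alpha(h)$. So $N$ is an $H$-family. It determines $E$, since \eqref{eq:equivariant} for $g=\rho_a$ gives
\begin{equation}\label{eq:extend}
(x,a)\cdot v=\rho_a^{-1}(x\bullet\mu_av).
\end{equation}

Conversely, let $N$ be an $H$-family. Formula \eqref{eq:induced} defines an action of $G$ on $E:=N\times Q$, and \eqref{eq:partial} holds. We identify $x$ with $(x,e)$ and define a product by \eqref{eq:extend}. We claim that for all $f\in G$
\begin{equation}\label{eq:claim}
\alpha(f)x\cdot v=f\bigl(x\bullet\beta(f)^{-1}v\bigr).
\end{equation}
Write $\alpha(f)=\rho_ah$ with $a=\alpha(f)e$ and $h\in H$. Then $f=\rho_a^{-1}\alpha(h)$ and $\beta(f)=\mu_a^{-1}\alpha(h)$. By \eqref{eq:partial}, the right-hand side of \eqref{eq:claim} is $\rho_a^{-1}(hx\bullet\mu_av)=(hx,a)\cdot v$, as claimed. Every $u\in E$ has the form $\alpha(f)x$, so
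\begin{displaymath}
\alpha(g)u\cdot\beta(g)v=gf\bigl(x\bullet\beta(f)^{-1}v\bigr)=g(uv).
\end{displaymath}

Next we compute the product. Let $r=r(a,b)$ and $s=s(a,b)$. From $\rho_{aba}=\rho_a\rho_b\rho_a$ and \eqref{eq:induced} we get
\begin{displaymath}
\mu_a(y,b)=(r^{-1}sy,aba),\qquad\rho_a^{-1}(z,aba)=(rz,ab).
\end{displaymath}
Moreover $r*(aba)=\rho_{ab}\rho_b^{-1}\rho_a^{-1}(aba)=a^2b$. Together with \eqref{eq:family} and \eqref{eq:extend}, this proves \eqref{eq:product}. That formula shows that $E$ is a loop with unit $(e,e)$ and that the projection onto $Q$ is a homomorphism. The morphism $a\mapsto(e,a)$ is equivariant. By Lemma~\ref{lem:action}(2), $E$ is a relative extension, and its family is $N$.

A morphism of relative extensions is equivariant and has the form $(x,a)\mapsto(\varphi(x),a)$, where $\varphi$ is a morphism of families. By \eqref{eq:product}, every such $\varphi$ occurs.
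\end{proof}

\begin{cor}\label{cor:classification}
\begin{enumerate}
\item Relative modules of $Q$ are equivalent to abelian groups in $\cC$ on which $H$ acts by automorphisms.
\item Suppose that $H\to Q$, $h\mapsto h*e$, has a section or, for manifolds, is surjective. Then $E\mapsto\ker\pi$ is an equivalence between relative extensions and $(H,K)$-loops.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In an abelian group among $H$-families the addition is a homomorphism for each $\circ_c$ and has unit $e$. Hence $x\circ_cy=(x+e)\circ_c(e+y)=x+y$.

(2) By \eqref{eq:family}, $K$ preserves $\circ_e$, and $x\circ_{h*e}y=h(h^{-1}x\circ_eh^{-1}y)$. For any $(H,K)$-loop the right-hand side depends only on $h*e$. A section, or local sections for manifolds, shows that it defines an $H$-family.
\end{proof}

\subsubsection*{Example}
For $Q=\{e,a\}$ we have $H=\{1,T_a\}$ and $K=1$. So every involutive permutation of a loop that fixes the unit gives a relative extension. The inversion of a group gives Chein's doubling of that group.

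\section{Extensions of formal Moufang loops}\label{sec:formal}

We use some standard facts on $\Coalg$ \cite{Sweedler}. A morphism is injective if it is injective on primitive elements. If $(X_n)$ is the coradical filtration of $X$, the iterated reduced comultiplication embeds $X_n/X_{n-1}$ in $(\Prim X)^{\otimes n}$. A loop in $\Coalg$ is the same as a unital, not necessarily associative, bialgebra. Indeed, $x\otimes y\mapsto\sum x_{(1)}\otimes x_{(2)}y$ and its mirror image are locally unipotent, so the divisions exist. A \emph{formal loop} is a loop whose coalgebra is a divided power coalgebra $\Gamma(V)$. In characteristic zero this is the notion of \cite{MoP,MP}.

\subsection{Arbitrary fields}

\begin{thrm}\label{thm:formal}
Every Moufang loop $B$ in $\Coalg$ has a Doro group. Its relative extensions are equivalent to $H$-families, and its relative modules to commutative Hopf algebras in $\Coalg$ with an action of $H$ by automorphisms. If $\operatorname{char}k\neq3$, its relative extensions are equivalent to $(H,K)$-loops.
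\end{thrm}

\begin{proof}
The Doro group is the Hopf algebra introduced in \cite{BMP}. Take the free associative algebra on three copies $\mu_B,\lambda_B,\rho_B$ of $B$, with $\mu_1=\lambda_1=\rho_1=1$. It is an irreducible cocommutative bialgebra, hence a Hopf algebra. Each relation in \eqref{eq:doro} equates two coalgebra morphisms from $B\otimes B$, and the image of their difference is a coideal. So the quotient $G$ by these relations is a group in $\Coalg$, universal for Doro's relations. This gives the action of $S_3$ and (D1). Operators as in (D2) define a $G$-module, which is a module coalgebra because the generators act through coalgebra morphisms. Property (D3) holds because products of generators span $G$.

It remains to check the hypothesis of Corollary~\ref{cor:classification}(2). The morphism $a\mapsto T_a*e=a^3$ multiplies $\Prim B$ by $3$, so it multiplies $B_n/B_{n-1}$ by $3^n$. It is therefore invertible if $\operatorname{char}k\neq3$, which provides a section.
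\end{proof}

A module $V$ for the algebra $H$ induces an action on the additive formal group $\Gamma(V)$. We call the resulting relative modules, with the morphisms induced by linear maps, \emph{linear}. They form a category equivalent to that of $H$-modules. In characteristic zero every relative module is linear, by the Cartier--Milnor--Moore theorem.

\subsubsection*{Example}
Families cannot be avoided in characteristic $3$. There the formal loop
\begin{displaymath}
(x,a)(y,b)=\bigl(x+y+(b-a)xy,\ a+b\bigr)
\end{displaymath}
is a relative extension of the additive formal group, as one checks directly from \eqref{eq:moufang}. It has the same kernel and the same action of $G$ as the direct product, but it is not commutative.

\subsection{The unit octonions}
Let $\Oc$ be an octonion algebra with norm $n$, and let $\bS$ be the smooth irreducible quadric $n=1$. Let $\bG$ be the group scheme of triples in $\mathrm{SO}(n)^3$ with $t_1(xy)=t_2(x)t_3(y)$. In every characteristic $\bG$ is simply connected of type $D_4$, and the first projection is the covering $\Spin(n)\to\mathrm{SO}(n)$ \cite[Section 3]{AG}. The subgroup defined by $t_1(1)=1$ is the simply connected group $\Spin_7$ of type $B_3$. The subgroup where all $t_i$ fix $1$ is $\mathrm{Aut}(\Oc)$. We write $\Dist$ for distributions at the unit.

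We will use the following results.
\begin{itemize}
\item[(a)] In a cocommutative Hopf algebra $\cD$, the map $A\mapsto\cD A^+$ is a bijection from Hopf subalgebras to left ideals that are coideals \cite{Newman}. Here $A^+$ is the augmentation ideal.
\item[(b)] Let $k$ be algebraically closed. For rational $\bG$-modules, submodules and homomorphisms are the same over $\bG$ and over $\Dist(\bG)$. The algebra $\Dist(\bG)$ is generated by the divided powers of the root vectors \cite[I.7 and II.1.12]{Jantzen}.
\item[(c)] Let $R$ be a commutative local algebra over an algebraically closed field. Then $\bG(R)$ is generated by root elements, and the Steinberg group $\mathrm{St}(D_4,R)$ is its universal central extension. The kernel is generated by the Steinberg symbols $\{u,v\}$, $u,v\in R^\times$, which are bimultiplicative \cite{Stein71,Stein73}.
\end{itemize}

\begin{thrm}\label{thm:octonions}
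Let $\operatorname{char}k=p>0$ and $B=\Dist(\bS)$. Then $G=\Dist(\bG)$, $H=\Dist(\Spin_7)$ and $K=\Dist(\mathrm{Aut}(\Oc))$. In particular, the linear relative modules of $B$ are the modules of $\Dist(\Spin_7)$.
\end{thrm}

\begin{proof}
The triples \eqref{eq:triples} define morphisms $\bS\to\bG$ that satisfy Doro's relations. They induce a homomorphism $\phi\colon G\to\cD:=\Dist(\bG)$, and the components of $\phi(g)$ act on $B$ as $g,\alpha(g),\beta(g)$. By Lemma~\ref{lem:stabilizers} it suffices to prove that $\phi$ is bijective. We may assume that $k$ is algebraically closed.

\emph{Surjectivity.} The operator $M_a$ is the product of the reflections in $a$ and in $1$, so these operators generate $\mathrm{SO}(n)(k)$. Hence some word in the triples defines a surjection $\bS^j\to\bG$. A regular function on $\bG$ that is killed by $A:=\phi(G)$ pulls back to zero on the irreducible variety $\bS^j$, so it vanishes. Applying this to matrix coefficients, we see that $A$ and $\bG$ have the same stable subspaces and the same invariants in any rational module. For the adjoint action it follows that $A$ is $\bG$-stable, hence normal in $\cD$, and that $\bG$ acts trivially on $\cD/\cD A^+$. The generators in (b) have non-zero weights, so this quotient is $k$, and $A=\cD$ by (a). The same weights show that $\cD$ has no non-trivial commutative Hopf quotient.

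\emph{The kernel is central.} Let $Z$ be the kernel of $\phi$ in $\Coalg$, so that $\cD=G/GZ^+$ by (a). For a point $z$ of $Z$, both $z$ and $\alpha(z)$ act trivially on $B$. Thus $z\in K$, and $z$ commutes with $\mu_c$ by \eqref{eq:key}. Applying $\alpha$ and $\beta$ shows that $z$ is central. Therefore conjugation gives an action of $\cD$ on $G$, and the commutator factors through a $\cD$-linear map $\cD\otimes\cD\to G$.

The image of this map generates a normal Hopf subalgebra $G'$ with $\phi(G')=\cD$, so $G=G'Z$ by (a). Hence $S_3$ acts trivially on $G/G(G')^+$. In this quotient $\lambda_a=\rho_a=\mu_a=\lambda_a\rho_a$, so it is trivial and $G=G'$. Thus the $\cD$-module $G$ is a quotient of the tensor algebra on $\cD\otimes\cD$. By (b) it is a rational $\bG$-module, $\bG(k)$ acts by Hopf automorphisms that fix $Z$, and $\phi$ is equivariant.

\emph{The kernel is trivial.} Let $R$ be a finite-dimensional commutative local algebra with maximal ideal $I$, and write $G(R)$ for the points with values in the dual coalgebra. The homomorphism
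\begin{displaymath}
\tilde G(R):=G(R)\rtimes\bG(k)\longrightarrow\cD(R)\rtimes\bG(k)=\bG(R)
\end{displaymath}
has central kernel $Z(R)$. For $t\in\bG(k)$ the morphism $g\mapsto t(g)g^{-1}$ factors through $\cD$. So the image contains the commutators of $\bG(k)$ with $\cD(R)$. Taking $t$ in the maximal torus, we obtain all root elements with parameter in $I$. Hence the homomorphism is onto, and (c) gives a unique lift $\mathrm{St}(D_4,R)\to\tilde G(R)$, which is natural in $R$.

This lift kills the symbols. For $u,v\in k^\times$ this is clear from $Z(k)=1$. If $v\in1+I$, then $v^q=1$ for some power $q$ of $p$. Over the local algebra $R'=R[w]/(w^q-u)$ we have $\{u,v\}=\{w,v^q\}=1$, and $Z(R)\to Z(R')$ is injective. The case $u\in1+I$ is symmetric. We obtain a natural homomorphic section $\bG(R)\to\tilde G(R)$, and hence a Hopf algebra section of $\phi$. So $G\cong\cD\otimes Z$, and $G=G'$ forces $Z=k$.
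\end{proof}

Over an algebraically closed field, the finite-dimensional modules of $\Dist(\Spin_7)$ are the rational ones \cite[II.1.20]{Jantzen}. The irreducible finite-dimensional linear relative modules are therefore classified by the dominant weights of $B_3$, as they are in characteristic zero \cite{MP}.

\section{Actions of Malcev algebras}\label{sec:malcev}

In this section $\operatorname{char}k\neq2,3$, $B$ is a Moufang loop in $\Coalg$, and $\m=\Prim B$ is its Malcev algebra. Letters now denote vectors rather than points.

\subsection{The Lie algebra $\Lie(\m)$}
Let $\g=\Lie(\m)$ be the Lie algebra generated by symbols $\lambda_a,\rho_a$, linear in $a\in\m$, subject to
\begin{equation}\label{eq:lie}
[\ad_a,\mu_b]=\mu_{[a,b]},\quad[\lambda_a+2\rho_a,\lambda_b]=\lambda_{[a,b]},\quad[2\lambda_a+\rho_a,\rho_b]=-\rho_{[a,b]},
\end{equation}
where $\ad_a:=\lambda_a-\rho_a$ and $\mu_a:=\lambda_a+\rho_a$. Symmetrizing the second relation gives $[\rho_a,\lambda_b]=[\lambda_a,\rho_b]$, so this is the algebra of \cite{PS,MP}. In particular $[\lambda_a,\rho_a]=0$. The additive form of \eqref{eq:triality} permutes the three relations, so $S_3$ acts on $\g$.

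Evaluating \eqref{eq:doro} at $a\in\m$ and $x\in B$, we get in $G$
\begin{displaymath}
\mu_{ax}=\lambda_a\mu_x+\mu_x\rho_a,\quad\mu_{xa}=\rho_a\mu_x+\mu_x\lambda_a,\quad\lambda_{ax}=\mu_a\lambda_x-\lambda_x\rho_a.
\end{displaymath}
The first two equations give the first relation in \eqref{eq:lie}, and $S_3$ gives the others. So there is an $S_3$-equivariant homomorphism $U(\g)\to G$, and $\g$ acts on $B$. The third equation gives $\lambda_{a^n}=\lambda_a^n$, and by symmetry $\rho_{a^n}=\rho_a^n$. In characteristic $p$ the element $a^p=\lambda_a^p1$ is primitive.

Put $D_{a,b}:=\frac12(\ad_{[a,b]}+[\ad_a,\ad_b])$ and let $\kk$ be the span of these elements. We use the same notation $D_{a,b}$ when $\ad$ is replaced by a solution $l$ of \eqref{eq:relative}, or by the adjoint operators of $\m$. Then \eqref{eq:relative} reads $[D_{a,b},l_c]=l_{D_{a,b}(c)}$. The decomposition and the presentation in the next lemma come from \cite{PS,MP}. We include proofs that cover characteristic $p$.

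\begin{lem}\label{lem:lie}
\begin{enumerate}
\item $\g=\kk\oplus\ad_\m\oplus\mu_\m$, and the last two summands are copies of $\m$. Moreover $\kk=\g^{S_3}$, and $\h:=\g^\sigma=\kk\oplus\ad_\m$.
\item If $y\in\g$ and $\alpha(y)$ both act as zero on $B$, then $y\in\kk$ and $y$ is central.
\item Let $f,f'$ be linear maps from $\g$ to a vector space, with $f\beta=-f$ and $f\sigma=-f'$. Then $f(\g)+f'(\g)=(f-f')(\ad_\m)$.
\item $\h$ is the Lie algebra $\Lie(\m)_+$ presented by generators $l_a=\ad_a$, linear in $a$, and the relations \eqref{eq:relative}. It satisfies $D_{[a,b],c}+D_{[b,c],a}+D_{[c,a],b}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) From \eqref{eq:lie} we obtain
\begin{displaymath}
D_{a,b}=\ad_{[a,b]}-3[\lambda_a,\rho_b],\quad3[\mu_a,\mu_b]=\ad_{[a,b]}+2D_{a,b},\quad[D_{a,b},\mu_c]=\mu_{D_{a,b}(c)}.
\end{displaymath}
The first formula shows that $\alpha$ fixes $D_{a,b}$, and so does $\sigma$. Hence the last formula also holds for $\lambda_c$ and $\rho_c$, and $\g=\kk+\lambda_\m+\rho_\m$. For $y=d+\lambda_a+\rho_b$ with $d\in\kk$ we have $y1=a+b$ and $\alpha(y)1=2a-b$. So $y$ determines $a$ and $b$, and (1) follows.

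(2) The last computation gives $y\in\kk$. Then $[y,\lambda_c]=\lambda_{yc}=0$, and likewise for $\rho_c$.

(3) Both maps vanish on $\kk$. Let $z=f(\rho_b)$. From $\beta(\rho_b)=\lambda_b+\rho_b$ we get $f(\lambda_b)=-2z$. Hence $f'(\lambda_b)=z$, $f'(\rho_b)=-2z$ and $(f-f')(\ad_b)=-6z$.

(4) The Lie algebra $\h'$ with this presentation maps onto $\h$, so it acts on $\mu_\m$. In $\h'$ put $\omega(a,b)=\frac13(l_{[a,b]}+2D_{a,b})$, and let $\Sigma$ be the cyclic sum in the statement. Substituting $[l_a,l_b]=2D_{a,b}-l_{[a,b]}$ and using \eqref{eq:relative}, we find
\begin{displaymath}
\sum_{\mathrm{cyclic}}[[l_a,l_b],l_c]=-2\Sigma=3\bigl([l_c,\omega(a,b)]-\omega([c,a],b)-\omega(a,[c,b])\bigr).
\end{displaymath}
Thus $\Sigma=0$ and $\omega$ is equivariant. It follows that $\h'\oplus\mu_\m$, with $[\mu_a,\mu_b]=\omega(a,b)$, is a Lie algebra: the remaining Jacobi identity, for three elements of $\mu_\m$, is the same as in $\g$. Its elements $\frac12(\mu_a\pm l_a)$ satisfy \eqref{eq:lie}. The resulting homomorphism from $\g$ restricts to an inverse of $\h'\to\h$.
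\end{proof}

\subsection{Formal integration}

\begin{prop}\label{prop:presentation}
Suppose that $\m$ generates the algebra $B$. In characteristic zero, $H=U(\h)$. In characteristic $p$, $H$ is the quotient of $U(\h)$ by the relations $\ad_a^p=\ad_{a^p}$. In both cases $K$ is generated by $\kk$.
\end{prop}

\begin{proof}
In characteristic zero let $\cU=U(\g)$. In characteristic $p$ let $\cU$ be the quotient of $U(\g)$ by the ideal generated by the primitive elements
\begin{displaymath}
x_a:=\lambda_a^p-\lambda_{a^p},\qquad y_a:=\rho_a^p-\rho_{a^p}\qquad(a\in\m).
\end{displaymath}
As $\lambda_a$ and $\rho_a$ commute, $\mu_a^p=\mu_{a^p}$ and $\ad_a^p=\ad_{a^p}$ in this quotient. So $S_3$ acts on $\cU$ and we have an equivariant homomorphism $\phi\colon\cU\to G$. Let $\cU_+$ and $\cU_0$ be the subalgebras generated by $\h$ and $\kk$.

Define $\theta(g)=\sum g_{(1)}\sigma(Sg_{(2)})$ for $g\in\cU$, where $S$ is the antipode. By \eqref{eq:key}, $\lambda_{g1}=\phi\alpha\theta(g)$ and $\rho_{g1}=\phi\beta\theta(g)$. Hence $\cU1$ is a subalgebra of $B$ that contains $\m$. So $\cU1=B$, and $\phi$ is onto.

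Fix an ordered basis of $\m$. Let $P\subseteq\cU$ be the subcoalgebra spanned by the ordered monomials $\mu_{a_1}\cdots\mu_{a_n}$ in this basis, with all exponents less than $p$ in characteristic $p$. Straightening, and replacing $\mu_a^p$ by $\mu_{a^p}$, gives $\cU=P\cU_+$. The reduced comultiplication with $n$ factors sends $\mu_{a_1}\cdots\mu_{a_n}1$ to
\begin{displaymath}
2^n\sum_{\tau\in S_n}a_{\tau(1)}\otimes\cdots\otimes a_{\tau(n)}
\end{displaymath}
and kills the images of shorter monomials. These tensors are linearly independent. So $g\mapsto g1$ is injective on $P$, and its kernel in $\cU$ is $\cU\h$. As $\sigma$ fixes $\h$, we have $\theta(\cU\h)=0$. Thus $\theta$ induces a morphism $\mu'\colon B\to\cU$ with $\phi\mu'=\mu$. Lemma~\ref{lem:recognition} applies and yields a homomorphism $G\to\cU$. It is a left inverse of $\phi$, as one sees on the generators. Therefore $\cU=G$.

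The multiplication $P\otimes H\to G$ is injective on primitive elements, because $\Prim H$ kills $1$. So it is injective. Since $\cU_+\subseteq H$ and $P\cU_+=G$, we get $H=\cU_+$. Now repeat this argument inside $H$, with the monomials in the $\ad_a$ and the action $*$. As $\ad_a*1=3a$, the factor $2^n$ becomes $3^n$, and we get $K=\cU_0$. In characteristic zero the proof is complete.

In characteristic $p$, let $\hat\g$ and $\hat\h$ be the restricted subalgebras of $U(\g)$ generated by $\g$ and $\h$. Let $J$ be the restricted ideal of $\hat\g$ generated by the $x_a,y_a$. Then $G$ and $H$ are the restricted enveloping algebras of $\hat\g/J$ and $\hat\h/(J\cap\hat\h)$. We must show that the elements $x_a-y_a$ generate $J\cap\hat\h$ as a restricted ideal of $\hat\h$.

The maps $f=[x_a,\cdot\,]$ and $f'=[y_a,\cdot\,]$ preserve $\g$. By Lemma~\ref{lem:lie}(2), their values on $\g$ are central and fixed by $S_3$. Since $\beta(x_a)=-x_a$ and $\sigma(x_a)=-y_a$, Lemma~\ref{lem:lie}(3) applies. Hence the elements
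\begin{displaymath}
x_a+y_a,\qquad x_a-y_a,\qquad[x_a-y_a,\ad_b]\qquad(a,b\in\m)
\end{displaymath}
span an ideal of $\hat\g$, and together with their iterated $p$-th powers they span $J$. The automorphism $\sigma$ negates the elements of the first kind and their iterated $p$-th powers, and fixes all the others. So the others span $J\cap\hat\h$, as required.
\end{proof}

\begin{definition}
A \emph{relative action} of $\m$ on a loop $N$ in $\Coalg$ is a linear map $l$ from $\m$ to the coderivations of $N$ such that \eqref{eq:relative} holds, $l_a(1)=0$, and every $l_{[a,b]}+[l_a,l_b]$ is a derivation of $N$. In characteristic $p$ we also require $l_{a^p}=l_a^p$, both for relative actions and for relative representations. Morphisms are the homomorphisms that commute with all $l_a$.
\end{definition}

Coderivations are the formal counterpart of vector fields. A relative extension \emph{differentiates} to the relative action $l_a(x)=ax-xa$ on its kernel.

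\begin{thrm}\label{thm:malcev}
Let $\operatorname{char}k\neq2,3$ and let $B$ be a Moufang loop in $\Coalg$.
\begin{enumerate}
\item If $\m$ generates $B$, then differentiation is an equivalence between the relative extensions of $B$ and the relative actions of $\m$. Linear relative modules correspond to relative representations.
\item If $\m$ does not generate $B$, then differentiation is not full, even on linear relative modules.
\end{enumerate}
\end{thrm}

\begin{proof}
(1) By Lemma~\ref{lem:lie}(4) and Proposition~\ref{prop:presentation}, $H$-modules are the same as relative representations. The generators $\ad_a$ are primitive. So an $H$-module structure on $N$ is an action in $\Coalg$ fixing the unit exactly when the $l_a$ are coderivations that kill $1$. Likewise, $K$ acts by automorphisms exactly when the $D_{a,b}$ are derivations. Now apply Theorem~\ref{thm:formal}.

(2) Let $A\subseteq H$ be the Hopf subalgebra generated by $\ad_\m$. The map $k\to H/HA^+$, $1\mapsto1$, is $A$-linear. If differentiation is full, this map is $H$-linear, so $H^+=HA^+$ and $H=A$ by \cite{Newman}. But $B=H*1$ by the proof of Theorem~\ref{thm:formal}, and $A*1$ lies in the subalgebra generated by $\m$.
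\end{proof}

In characteristic zero $\m$ always generates $B$, since the symmetric tensors above exhaust $B_n/B_{n-1}$. Passing to abelian groups in (1) then gives the theorem of \cite{MP}. In characteristic $p$, part (1) applies to the first Frobenius kernel of a formal Moufang loop, and part (2) to the loop itself if it is non-trivial.

\section{Extensions of analytic Moufang loops}\label{sec:global}

Let $Q$ be a connected real analytic Moufang loop. Section~\ref{sec:malcev} applies to its bialgebra of distributions at $e$, with $\m=T_eQ$, and $\g$ is finite-dimensional by Lemma~\ref{lem:lie}(1). Each $u\in\m$ is tangent to a one-parameter subgroup $\exp tu$ \cite{Malcev}. We choose the sign of the bracket of vector fields so that linear fields have the bracket of matrices. We use Palais' theorem \cite[Chapter IV]{Palais}: an action of a finite-dimensional Lie algebra by vector fields, in which a set of generators acts by complete fields, integrates to the simply connected Lie group.

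\subsection{Simply connected loops}

\begin{prop}\label{prop:simply}
If $Q$ is simply connected, the simply connected Lie group $G$ of $\g$ is a Doro group of $Q$ among smooth manifolds. The group $H$ is connected and simply connected, the action $*$ is transitive, and $K$ is connected.
\end{prop}

\begin{proof}
The action of $S_3$ lifts to $G$. Let $M_a,L_a,R_a$ be smooth families of diffeomorphisms of a manifold $X$ that satisfy Doro's relations. Differentiating as in Section~\ref{sec:malcev} gives vector fields that satisfy \eqref{eq:lie}. They are complete: by continuity and $L_{a^n}=L_a^n$, the family $L_{\exp tu}$ is a flow, and so is $R_{\exp tu}$. Hence $G$ acts on $X$, with $\exp\lambda_u$ and $\exp\rho_u$ acting as $L_{\exp u}$ and $R_{\exp u}$.

In particular $G$ acts on $Q$. The orbits are open, so the action is transitive. The stabilizer of $e$ has Lie algebra $\h$ and is connected, as $Q$ is simply connected. So it is fixed by $\sigma$, and $\mu'_{ge}:=g\sigma(g)^{-1}$ defines a smooth map $Q\to G$. For general $X$, relations \eqref{eq:doro} give the identities of operators
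\begin{displaymath}
L_{gc}=\alpha(g)L_c\,\alpha\sigma(g)^{-1},\qquad R_{gc}=\beta(g)R_c\,\beta\sigma(g)^{-1}
\end{displaymath}
for $g=\exp\lambda_u,\exp\rho_u$, and hence for all $g$. Taking $c=e$, we see that $\alpha(\mu'_a)$ and $\beta(\mu'_a)$ act as $L_a$ and $R_a$. For $X=Q$, Lemma~\ref{lem:recognition} now gives (D1), and the general case gives (D2). Property (D3) holds because $\alpha(\mu'_{\exp u})=\exp\lambda_u$ and $\beta(\mu'_{\exp u})=\exp\rho_u$ generate $G$.

The map $(a,h)\mapsto\rho_ah$ is a diffeomorphism $Q\times H\to G$, so $H$ is connected and simply connected. By \eqref{eq:cubes}, the orbit $H*e$ is stable under left multiplication by cubes. Cubes fill a neighborhood of $e$, so this orbit is open and closed. Thus $Q=H/K$, and $K$ is connected.
\end{proof}

\subsection{Global integration}
For general $Q$, let $\tilde Q$ be the universal covering loop and $\Pi$ the kernel of $\tilde Q\to Q$. From now on $G$ is the Doro group of $\tilde Q$. It acts on $Q$ by Lemma~\ref{lem:action}. The connected group $H$ preserves the discrete set $\Pi$, so it fixes it pointwise. Thus $\Pi$ is fixed by all inner mappings, i.e., it is central.

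\begin{lem}\label{lem:exp}
Every element of $\Pi$ has the form $\exp u$ in $\tilde Q$.
\end{lem}

\begin{proof}
Let $\bar G$ be the quotient of $G$ by the closed normal subgroup of those elements all of whose images under $S_3$ act trivially on $Q$. The maps $\mu,\lambda,\rho$ descend to maps $Q\to\bar G$. By \eqref{eq:key}, the stabilizer of $e\in Q$ is $\bar G^\sigma$. Since $\rho$ is a section of the orbit map, $\pi_1(\bar G)\to\pi_1(Q)$ is onto.

Choose a $\sigma$-stable maximal compact subgroup $C$ of $\bar G$. It is connected and $\pi_1(C)=\pi_1(\bar G)$. So the fundamental group of the orbit $Ce=C/C^\sigma$ maps onto $\pi_1(Q)$. This orbit is a compact Riemannian symmetric space. Every class in its fundamental group is therefore represented by a geodesic $t\mapsto\exp(t\xi)e$ with $\sigma(\xi)=-\xi$. Such a $\xi$ is the image of some $\mu_v$, and the geodesic is the one-parameter subgroup $\exp2tv$.
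\end{proof}

A \emph{relative action} of $\m$ on a smooth loop $N$ is a linear map $l$ from $\m$ to complete vector fields vanishing at the unit, such that \eqref{eq:relative} holds and every $l_{[u,v]}+[l_u,l_v]$ is an infinitesimal automorphism. We write $e^{tl_u}$ for the flow of $l_u$. A smooth relative extension of $Q$ differentiates to the fields on its kernel given by $e^{tl_u}x=(\exp(tu)\,x)/\exp(tu)$.

\begin{thrm}\label{thm:global}
Let $Q$ be a connected analytic Moufang loop. Differentiation is an equivalence between the smooth relative extensions of $Q$ and the relative actions of $\m$ on smooth loops $N$ with the following property:
\begin{equation}\label{eq:period}
\text{if $\exp u=e$ in $Q$, then $e^{l_u}=\Id$ and $e^{l_u/3}$ is an automorphism of $N$.}
\end{equation}
This property is automatic if $Q$ is simply connected. In particular, a finite-dimensional relative representation integrates to a relative module of $Q$ if and only if $e^{l_u}=\Id$ whenever $\exp u=e$.
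\end{thrm}

\begin{proof}
By Proposition~\ref{prop:simply}, Lemma~\ref{lem:lie}(4) and Palais' theorem, relative actions are the same as smooth $(H,K)$-loops, with $T_{\exp u}$ acting as $e^{l_u}$. By Corollary~\ref{cor:classification} they are equivalent to relative extensions of $\tilde Q$.

A relative extension of $Q$ pulls back to one of $\tilde Q$ with the same kernel. This functor is fully faithful, since morphisms have the form $(x,a)\mapsto(\varphi(x),a)$ over both loops. In a pullback, for every $\gamma\in\Pi$,
\begin{equation}\label{eq:gamma}
T_\gamma\text{ acts trivially on }N\quad\text{and}\quad\circ_\gamma=\circ_e.
\end{equation}
If $\gamma=\exp u$, then $T_{\exp(u/3)}*e=\gamma$. So by \eqref{eq:family} and Lemma~\ref{lem:exp}, conditions \eqref{eq:gamma} and \eqref{eq:period} are equivalent.

Conversely, let $\tilde E=N\times\tilde Q$ satisfy \eqref{eq:gamma}. We show that \eqref{eq:product} descends to $N\times Q$. By \eqref{eq:cubes}, $h*\gamma=\gamma(h*e)$. Hence \eqref{eq:family} and transitivity give $\circ_{\gamma c}=\circ_c$ for all $c$.

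Put $f=\Ad(\lambda_\gamma)-\Id$ and $f'=\Ad(\rho_\gamma)-\Id$. Since $\gamma$ is central, the actions of $\lambda_\gamma,\rho_\gamma,\mu_\gamma$ on $\tilde Q$ commute with that of $G$. By Lemma~\ref{lem:lie}(2), the values of $f$ and $f'$ are central and fixed by $S_3$. In particular $f$ and $f'$ vanish on these values, so
\begin{displaymath}
\Ad(\lambda_\gamma^{-1})=\Id-f,\qquad\Ad(\rho_\gamma^{-1})=\Id-f',\qquad\Ad(T_\gamma)=\Id+f-f'.
\end{displaymath}
By \eqref{eq:triality}, $f\beta=-f$ and $f\sigma=-f'$. As $T_\gamma$ acts trivially on $N$, so does $(f-f')(\ad_\m)$. By Lemma~\ref{lem:lie}(3), so does $f(\g)+f'(\g)$. This subspace is central, hence it acts trivially on $\tilde E=GN$.

Therefore $\lambda_\gamma$ and $\rho_\gamma$ commute with $G$ on $\tilde E$. They agree on $N$, so they agree on $\tilde E$. By \eqref{eq:doro}, $\lambda_{\gamma a}$ and $\rho_{\gamma a}$ act as $\rho_\gamma\lambda_a$ and $\rho_\gamma\rho_a$. It follows that the actions of $r(a,b)$ and $s(a,b)$ on $N$ depend only on the images of $a$ and $b$ in $Q$. Thus the product descends, and so do the identities \eqref{eq:moufang}.

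For a relative representation on $V$ take $N=(V,+)$. Then $e^{l_u/3}$ is always an automorphism.
\end{proof}

\section{Embeddings of formal Moufang loops}\label{sec:embeddings}

In this section $\operatorname{char}k=0$ and all formal loops and representations are finite-dimensional. Let $F$ be a formal Moufang loop with Malcev algebra $\m$. We study formal loops $E$ that contain $F$ as a subloop of Moufang elements, without assuming a homomorphism $E\to F$. We return to the notation of points and write $V$ for $\Gamma(V)$.

\subsection{Linearizable embeddings}
A relative representation $V$ gives an action of $G$ on $V\times F$ by \eqref{eq:induced}. We call the embedding $F\subseteq E$ \emph{linearizable} if the coalgebra $E$ is $G$-equivariantly isomorphic to some $V\times F$. By Lemma~\ref{lem:action}, linearizable embeddings are given by the unital products on $V\times F$ that satisfy \eqref{eq:equivariant}.

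Since $[\h,\mu_\m]\subseteq\mu_\m$, the action of $H$ on $F$ is linear in the coordinates $\m\to F$, $u\mapsto\exp(\mu_u/2)e$. We use these coordinates below.

\begin{prop}\label{prop:tensors}
Restriction to $V\times V$ gives a bijection between the unital products on $V\times F$ that satisfy \eqref{eq:equivariant} and
\begin{displaymath}
\prod_{i,j\geq1}\Hom_{\kk}(S^iV\otimes S^jV,\ V\oplus\m).
\end{displaymath}
\end{prop}

\begin{proof}
By \eqref{eq:twist}, $K$ acts diagonally on $V\times F$. So the displayed space consists of the Taylor coefficients of the $K$-equivariant morphisms $m\colon V\times V\to V\times F$ with $m(x,0)=m(0,x)=x$. The restriction of a product is such a morphism.

Given $a,b\in F$, choose $c$ with $c^3=aba$ and put $g=\rho_a^{-1}\alpha(T_c)$. Then $\alpha(g)e=a$ and $\beta(g)e=b$. By Lemma~\ref{lem:stabilizers} these two conditions determine $g$ up to a right factor in $K$. Hence every pair in $V\times F$ has the form $(\alpha(g)x,\beta(g)y)$ with $x,y\in V$, and
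\begin{displaymath}
\alpha(g)x\cdot\beta(g)y:=g\,m(x,y)
\end{displaymath}
is well defined. It is the only extension of $m$ that satisfies \eqref{eq:equivariant}. If the first factor is $(0,e)$, then $x=0$ and $\alpha(g)\in H$. So $\beta(g)=g$, and the product equals the second factor. The other unit law is symmetric.
\end{proof}

\subsection{Semisimple Malcev algebras}
A finite-dimensional Malcev algebra is \emph{semisimple} if it has no non-zero abelian ideal or, equivalently, if it is a direct sum of simple algebras \cite{Kuzmin}. Over an algebraically closed field, $\Lie(\m)_+$ is $\m\times\m$ for a simple Lie algebra, and it is simple of type $B_3$ for the simple non-Lie algebra \cite[Section 5]{MP}. We also use the Ado theorem of \cite{PS}: any finite-dimensional $\m$ embeds in the generalized alternative nucleus of a finite-dimensional unital algebra, on which $\g$ then acts by $\lambda_a\mapsto L_a$, $\rho_a\mapsto R_a$.

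\begin{thrm}\label{thm:semisimple}
All embeddings of $F$ as Moufang elements in formal loops are linearizable if and only if $\m$ is semisimple. In that case Proposition~\ref{prop:tensors} gives all of them.
\end{thrm}

\begin{proof}
Let $\m$ be semisimple. After extending scalars, write it as a sum of simple ideals $\m_i$. The cyclic identity in Lemma~\ref{lem:lie}(4) gives $D_{\m_i,\m_j}=0$ for $i\neq j$. So $\h$ is a quotient of $\prod\Lie(\m_i)_+$, and it is semisimple.

We now follow Hermann's linearization argument \cite{Hermann}. The algebra $\h$ preserves the coradical filtration of $E$, so $E$ is a semisimple $\h$-module. An equivariant projection $E\to\Prim E$ that kills $1$ induces an $H$-equivariant isomorphism $E\cong\Gamma(\Prim E)$. A decomposition $\Prim E=V\oplus\m$ into submodules then gives an $H$-equivariant morphism $j\colon V\to E$. The morphism $V\times F\to E$, $(x,a)\mapsto\rho_aj(x)$, is $G$-equivariant. It is bijective on primitive elements, so it is an isomorphism.

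Now suppose that $\m$ is not semisimple. We first construct an $\h$-module $W$ and a cocycle $c\colon\h\to W$ that vanishes on $\kk$ and is not a coboundary. If $\m\neq[\m,\m]$, take the trivial module $W=k$ and $c(\ad_a)=\chi(a)$, where $\chi$ is a non-zero linear form that kills $[\m,\m]$.

Assume that $\m=[\m,\m]$. Then $\h$ is perfect. Indeed, in an abelian quotient the cyclic sum of \eqref{eq:relative} shows that $l$ kills all Jacobians, and then \eqref{eq:relative} gives $l_{[[a,b],c]}=0$. So $\mathfrak r:=\h\cap\rad\g$ acts as zero on irreducible $\h$-modules. The images of $\h$ and $\kk$ in $\g/\rad\g$ are fixed algebras of finite groups of automorphisms, hence they are reductive in it. Thus $\h/\mathfrak r$ is semisimple, and $\kk$ acts semisimply on every irreducible $\h$-module.

Let $I\neq0$ be an abelian ideal of $\m$. By the formulas in the proof of Lemma~\ref{lem:lie}(1), $\lambda_I+\rho_I+D_{I,\m}$ is an ideal of $\g$ whose derived algebra lies in the central subspace $D_{I,I}$. Hence $\ad_I\subseteq\mathfrak r$. Let $\h$ act through $\alpha$ on an algebra given by the Ado theorem, and let $X$ be the submodule generated by $1$. Then $\kk$ kills $1$ and $\ad_a$ sends $1$ to $3a$, so $X$ is not semisimple.

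Choose a surjection $q$ from $X$ onto an irreducible module $Y$ that kills the socle of $X$. Choose a $\kk$-invariant $\eta\in Y^*$ with $\eta(q1)=1$. Let $W$ be the kernel of the invariant form $x\otimes\xi\mapsto\xi(qx)$ on $X\otimes Y^*$, and put $c(y)=y(1\otimes\eta)\in W$. This cocycle vanishes on $\kk$. If it were a coboundary, there would be $\psi\in\Hom_\h(Y,X)$ with $\operatorname{tr}(q\psi)=1$. But $\psi(Y)$ lies in the socle, so $q\psi=0$.

In both cases, let $y\in\h$ act on the additive formal group $N=W\oplus k$ by the vector field
\begin{displaymath}
(w,t)\longmapsto\bigl(yw+t^2c(y),\ 0\bigr).
\end{displaymath}
The algebra $\kk$ acts linearly, so this is a relative action. Let $E$ be the extension given by Theorem~\ref{thm:malcev}. By \eqref{eq:key}, $(x,a)\mapsto\mu_ax$ is an $H$-equivariant isomorphism onto $E$ from $N\times F$ with the diagonal action. The same construction shows that $H$ acts linearly on any $V\times F$ in suitable coordinates. So if $F\subseteq E$ were linearizable, the diagonal action on $N\times F$ would be conjugate to its linear part. Comparing quadratic terms, $y\mapsto t^2c(y)$ would be a coboundary in the module of quadratic vector fields on $W\oplus k\oplus\m$. Since $t^2W$ is a direct summand of that module, $c$ would be a coboundary, a contradiction.
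\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} S. Alsaody and P. Gille, \emph{Isotopes of octonion algebras, $\mathbf G_2$-torsors and triality}, Adv. Math. \textbf{343} (2019), 864--909.

\bibitem{BMP} G. Benkart, S. Madariaga and J. M. P\'erez-Izquierdo, \emph{Hopf algebras with triality}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1001--1023.

\bibitem{Doro} S. Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{Drapal} A. Dr\'apal, \emph{On extensions of Moufang loops by a cyclic factor that is coprime to three}, Comm. Algebra \textbf{45} (2017), 2350--2376.

\bibitem{Gagola} S. M. Gagola III, \emph{Cyclic extensions of Moufang loops induced by semi-automorphisms}, J. Algebra Appl. \textbf{13} (2014), 1350128.

\bibitem{Glauberman} G. Glauberman, \emph{On loops of odd order II}, J. Algebra \textbf{8} (1968), 393--414.

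\bibitem{GR} M. Greer and L. Raney, \emph{Moufang semidirect products of loops with groups and inverse property extensions}, Comment. Math. Univ. Carolin. \textbf{55} (2014), 411--420.

\bibitem{GZ06} A. N. Grishkov and A. V. Zavarnitsine, \emph{Groups with triality}, J. Algebra Appl. \textbf{5} (2006), 441--463.

\bibitem{GZ16} A. N. Grishkov and A. V. Zavarnitsine, \emph{Multiplication formulas in Moufang loops}, arXiv:1507.05262.

\bibitem{Hermann} R. Hermann, \emph{The formal linearization of a semisimple Lie algebra of vector fields about a singular point}, Trans. Amer. Math. Soc. \textbf{130} (1968), 105--109.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem{Kerdman} F. S. Kerdman, \emph{Analytic Moufang loops in the large}, Algebra and Logic \textbf{18} (1979), 325--347.

\bibitem{Kuzmin} E. N. Kuzmin, \emph{Structure and representations of finite dimensional Malcev algebras}, Quasigroups Related Systems \textbf{22} (2014), 97--132.

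\bibitem{Loginov} E. K. Loginov, \emph{Analytic loops and gauge fields}, arXiv:hep-th/0109206.

\bibitem{MP} S. Madariaga and J. M. P\'erez-Izquierdo, \emph{Linear representations of formal loops}, Linear Multilinear Algebra \textbf{65} (2017), 79--112; arXiv:1503.07013.

\bibitem{Malcev} A. I. Malcev, \emph{Analytic loops}, Mat. Sb. \textbf{36} (1955), 569--576.

\bibitem{MoP} J. Mostovoy and J. M. P\'erez-Izquierdo, \emph{Formal multiplications, bialgebras of distributions and non-associative Lie theory}, Transform. Groups \textbf{15} (2010), 625--653.

\bibitem{Newman} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra \textbf{36} (1975), 1--15.

\bibitem{Palais} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{PS} J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{An envelope for Malcev algebras}, J. Algebra \textbf{272} (2004), 379--393.

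\bibitem{Smith} J. D. H. Smith, \emph{An introduction to quasigroups and their representations}, Chapman \& Hall/CRC, 2007.

\bibitem{Stein71} M. R. Stein, \emph{Generators, relations and coverings of Chevalley groups over commutative rings}, Amer. J. Math. \textbf{93} (1971), 965--1004.

\bibitem{Stein73} M. R. Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

\bibitem{Sweedler} M. E. Sweedler, \emph{Hopf algebras}, W. A. Benjamin, 1969.

\end{thebibliography}

\end{document}
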